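\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{mythm}{Theorem}[section]
\newtheorem{mylem}{Lemma}[section]
\newtheorem{mypro}{Proposition}[section]
\newtheorem{myrem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\Om}{\Omega}
\newcommand{\ta}{\theta}
\newcommand{\na}{\nabla}
\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\sP}{\mathsf P}
\newcommand{\g}{\mathfrak g}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\im}{\operatorname{Im}}
\renewcommand{\i}{{\rm\mathbf i}}

\title{Continuous Interior Penalty Finite Element Method for Helmholtz Equation with High Wave Number: Elimination of Pollution for All Orders on Unstructured Planar Meshes}
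\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Zhu, Burman and Wu showed that a real penalty parameter removes the pollution error of the linear continuous interior penalty (CIP) finite element method on uniform one-dimensional meshes. We prove that pollution can be removed in two dimensions, for every polynomial degree $p$ and on every quasi-uniform triangulation. If $kh$ is below a fixed constant, there are bounded real penalty parameters, independent of the data, for which the $H^1$-error is $O(h+(kh)^p)$ for a problem with an absorbing layer, and $O(kh)$ for the impedance problem on a convex polygon. The constants do not depend on the wave number $k$. The parameters vary from edge to edge and are obtained from a fixed point theorem.
\end{abstract}

\section{Introduction}
At a fixed number of unknowns per wavelength, the error of the finite element method (FEM) for the Helmholtz equation grows with the wave number $k$ \cite{IB}. This pollution effect can be avoided by letting the polynomial degree \cite{MS}, or the support of the basis functions \cite{Pe}, grow like $\log k$. The CIP-FEM \cite{DD} keeps the space fixed and penalizes jumps of normal derivatives. For linear elements on a uniform mesh of an interval, Zhu, Burman and Wu \cite{ZBW} proved
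\[
\norm{(u-u_h)'}\lesssim (kh+|k_h-k|)\norm f\qquad(kh\le1),
\]
where $k_h$ is the discrete wave number. They found the real parameter for which $k_h=k$, and asked how much of this survives in higher dimensions and for higher degrees.

In two dimensions the known error bound for real parameters is of order $(kh)^p+k(kh)^{2p}$, and it requires $k(kh)^{2p}$ to be small. See \cite{Wu,DW,LW}, the recent papers \cite{WZ,WD}, and \cite{GS} for the FEM. On Cartesian meshes Zhou and Wu \cite{ZW} reduced the phase difference to $O(k(kh)^{2p+2})$ with a constant parameter. Babu\v ska and Sauter \cite{BS} showed that translation invariant stencils cannot be free of pollution in two dimensions.

Our parameters are not translation invariant. For every $p\ge1$ and every quasi-uniform triangulation with $kh\le t_0$ we find bounded real parameters such that
\[
\norm{\na(u-u_h)}+k\norm{u-u_h}\lesssim \big(h+(kh)^p\big)\norm f
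\]
for a problem truncated by an absorbing layer. For the impedance problem on a convex polygon the bound is $kh\norm f$. When $p=1$, this is the pollution-free estimate of \cite{ZBW}, now on arbitrary quasi-uniform planar meshes. The precise statement is Theorem~\ref{main}.

The proof has two parts. First, a sparse set of nearly resonant edges makes the scheme imitate $-\Delta-k^2+V$, for any small band-limited potential $V$, with an error of order almost $(kh)^{4p}$. Second, a smaller error of any form can be cancelled by such a potential. Scattering is cancelled at first order in $V$. The anisotropic phase error is cancelled at second order, by oscillations of frequency just above $2k$. The second part adapts Nash's use of quadratic effects of oscillations \cite{Na} and the successive conjugations of KAM theory. It is related to the transparent potentials of \cite{GN} and to the study of isoenergetic curves in \cite{KL}. We also use a coercive modification of the operator as in \cite{GS}, the $L^2$-projection as in \cite{ZBW}, and the compactness method of \cite{AL}.

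We write $A\lesssim B$ for $A\le CB$, and $A\simeq B$ for $A\lesssim B\lesssim A$. The constant $C$ may depend on $p$, the domain, the absorption and the quasi-uniformity constant, but not on $k$, $h$, $f$ or the particular mesh. The $L^2$- and $H^m$-norms are $\norm\cdot$ and $\norm\cdot_m$.

Section~2 describes the problems and the method. Section~3 estimates a discrete Green's function. Sections~4 and~5 contain the two parts of the construction. The error estimates are proved in Section~6, and Section~7 concludes.

\section{The model problem and its discretization}
\subsection{The boundary value problems}
Let $k\ge1$ and $f\in L^2(\Om)$. We consider
\begin{equation}\label{bvp}
-\Delta u-k^2(1+\i\sigma)u=f\quad\text{in }\Om
\end{equation}
in two settings.
\begin{itemize}
\item[(A)] \emph{Absorbing layer.} $\Om=(0,1)^2$ with periodic boundary conditions. The function $\sigma\ge0$ is fixed, smooth, periodic, and positive on $\partial\Om$.
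\item[(B)] \emph{Impedance condition.} $\Om$ is a convex polygon, $\sigma=0$, and $\partial_nu-\i ku=0$ on $\partial\Om$.
\end{itemize}

\subsection{The Continuous Interior Penalty method}
Let $\mathcal M_h$ be a conforming triangulation of the plane whose triangles have diameter at most $h$ and inradius at least $c_0h$. In case (A) it has period $1$. In case (B), $\bar\Om$ is a union of triangles; the mesh outside $\Om$ is used only in the proof and is taken periodic with a fixed large period. Let $V_h$ and $V_h(\Om)$ be the spaces of continuous piecewise polynomials of degree $p$ on $\R^2$ and on $\Om$ (periodic in case (A)).

An \emph{index} $i$ consists of an edge $e$, an order $j\in\{1,\dots,p\}$, and one of the $p+1$ Gauss points $x_i$ of $e$. Put
\[
\ell_i(v):=h^j[\partial_n^jv](x_i),\qquad J(u,v):=\sum_i\ga_i\,\ell_i(u)\ell_i(v),\qquad\ga_i\in\R .
\]
Throughout, $(u,v)=\int uv$ is bilinear. The CIP-FEM is to find $u_h\in V_h(\Om)$ with
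\begin{equation}\label{cip}
(\na u_h,\na v)-k^2((1+\i\sigma)u_h,v)-\i k\int_{\partial\Om}u_hv+J(u_h,v)=(f,v)
\end{equation}
for all $v\in V_h(\Om)$. Only interior edges are penalized, and the boundary integral is absent in case (A).

\begin{myrem}
For $p=1$ this is the usual CIP-FEM with one parameter per edge. For $p\ge2$ it is the method of \cite{DW}, with the same stencil, except that the parameter may differ between the quadrature points of an edge.
\end{myrem}

\subsection{Scaling and stability}
From now on we dilate space by the factor $k$. The wave number becomes $1$, the mesh size becomes $t:=kh$, and the period becomes $\Lambda\simeq k$. The parameters do not change. We keep the names $\Om$ and $\sigma$. Put $P:=-\Delta-1$, and let $\cR f=u$ be the solution operator. Define
\[
\varpi:=\varpi_0+k^{-1/2},\qquad \varpi_0:=\sigma^{1/2}\ \text{in (A)},\qquad\varpi_0:=(1+d)^{-2}\ \text{in (B)},
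\]
where $d(x):=\dist(x,\R^2\setminus\Om)$. In case (A), $\sigma^{1/2}$ has Lipschitz constant $O(1/k)$. So in both cases $\varpi(x)\lesssim(1+|x-x'|)^2\varpi(x')$.

\begin{mylem}\label{lcont}
$\norm{\varpi\cR\varpi}\lesssim1$.
\end{mylem}
\begin{proof}
Since $\cR$ equals its transpose, it suffices to bound $k^{-1}\cR$, $k^{-1/2}\varpi_0\cR$ and $\varpi_0\cR\varpi_0$. For a real vector field $X$, up to boundary terms,
\begin{equation}\label{rel}
\operatorname{Re}(Pu,2X\cdot\na\bar u+\bar u\operatorname{div}X)=2\operatorname{Re}(\na X\na u,\na\bar u)-\tfrac12(\Delta\operatorname{div}X,|u|^2).
\end{equation}

(A) The imaginary part of the equation gives $\norm{\varpi_0u}^2\le|(f,\bar u)|$, so only $\norm\cR\lesssim k$ needs proof. Testing with $\sigma\bar u$ gives $\norm{\varpi_0\na u}^2\lesssim\norm f\norm u+k^{-2}\norm u^2$. Take a periodic $X$ with $|\na^jX|\lesssim k^{1-j}$ that equals $x$ except near $\partial\Om$, where $\sigma\gtrsim1$. Then \eqref{rel} gives $\norm{\na u}^2\lesssim k\norm f\norm u_1+k^{-1}\norm u^2$. Since $\norm u^2\le\norm{\na u}^2+\norm f\norm u$, the bound follows for large $k$. For bounded $k$ it follows from unique continuation and continuity in $k$.

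(B) The bound $\norm u_1\lesssim k\norm f$ is in \cite{Me}. Put $I:=\int|f|(|u|+|\na u|)$, so that $\norm u^2_{L^2(\partial\Om)}\le I$. Let $y\ge0$ be the distance to the line through one side of $\Om$, and put $A=\norm{(1+y)^{-1}\partial_yu}$, $B=\norm{(1+y)^{-2}u}$. Taking $X=-(1+y)^{-1}\na y$ in \eqref{rel}, and integrating by parts in $B^2$, we get
\[
2A^2-3B^2\lesssim I+\norm{\na u}^2_{L^2(\partial\Om)},\qquad 3B^2-2AB\lesssim I .
\]
Since $2AB\le\frac23A^2+\frac32B^2$, we obtain $B^2\lesssim I+\norm{\na u}^2_{L^2(\partial\Om)}$. Summing over the sides gives the same bound for $\norm{\varpi_0u}^2$.

Let $N:=\sum_{j\le2}\norm{\varpi_0\na^ju}$. Local $H^2$-regularity on convex polygons \cite{Gr} gives $N\lesssim\norm{\varpi_0u}+\norm{\varpi_0f}$. The boundary condition and interpolation on each side give $\norm{\na u}_{L^2(\partial\Om)}\le\epsilon N+C_\epsilon I^{1/2}$. Hence $N^2\lesssim I+\norm{\varpi_0f}^2$. Now use $I\lesssim k\norm f^2$ and $I\lesssim N\norm{\varpi_0^{-1}f}$ in turn.
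\end{proof}

\section{The discrete Green's function}
Let $\psi$ be the Fourier multiplier with symbol $2e^{-\epsilon|\xi|^2}$. On the plane put
\[
\cB:=P+\psi^2,\qquad T:=\cB^{-1},\qquad b(u,v):=(\na u,\na v)-(u,v)+(\psi u,\psi v).
\]
Let $T_0$ and $T_h$ be the Galerkin solution operators in $V_h$ for $b$ and for $b+J$.

For the actual problem, let $b_*$ be the form in \eqref{cip} without $J$, plus $(\psi u,\psi v)$. In case (B), functions are extended by zero before $\psi$ is applied. Let $T_*$ and $T_{*h}$ be the continuous solution operator for $b_*$ and the discrete one for $b_*+J$. Extension by zero is bounded from $H^1(\Om)$ to $H^{1/4}(\R^2)$, so $\norm{\psi u}^2\ge2\norm u^2-C\epsilon^{1/4}\norm u_1^2$. We fix $\epsilon$ so small that $b$ and $b_*$ are coercive.

We write $\norm v_{m,\phi}:=\sum_{j\le m}\norm{e^\phi\na^jv}$. The letter $r_*$ denotes a small positive constant, which will be decreased finitely many times.

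\begin{mylem}\label{lapr}
Suppose that $|\ga_i|\lesssim1$ and that $T_h$ is bounded from the dual of $V_h$ to $V_h$ in the $H^1$-norm. For every $\phi$ with Lipschitz constant at most $r_*$,
\begin{gather*}
\norm{T_hF}_{1,\phi}\lesssim\sup_{v\in V_h}|F(v)|/\norm v_{1,-\phi},\qquad
\norm{(T-T_h)\psi f}_{1,\phi}\lesssim t^p\norm f_{0,\phi},\\
\norm{(T-T_h)f}_{0,\phi}+t\norm{(T-T_h)f}_{1,\phi}\lesssim t^2\norm f_{0,\phi}.
\end{gather*}
The same holds for $T_*$ and $T_{*h}$, with $t$ in place of $t^p$ in case {\rm(B)}.
\end{mylem}
\begin{proof}
Let $I_h$ be the nodal interpolation. Replacing $u,v\in V_h$ by $I_h(e^{-\phi}u)$, $I_h(e^\phi v)$ changes $(b+J)(u,v)$ by $O(r_*)\norm u_1\norm v_1$; to see this, factor out the value of $e^\phi$ on each triangle or pair of adjacent triangles. This gives the first bound. The same argument and elliptic regularity bound $\norm{Tf}_{2,\phi}$ and $\norm{T\psi f}_{p+1,\phi}$.

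Let $u=Tf$ and $z=Tg$. For $u_I,z_I\in V_h$ put $\rho_u(v):=b(u-u_I,v)-J(u_I,v)$. Then $T_hf=u_I+T_h\rho_u$ and
\begin{equation}\label{erep}
((T-T_h)f,g)=b(u-u_I,z-z_I)+J(u_I,z_I)-\rho_z(T_h\rho_u).
\end{equation}
With $u_I=I_hu$, the weighted dual norm of $\rho_u$ is $O(t^m\norm u_{m+1,\phi})$ for $1\le m\le p$. The remaining bounds follow.
\end{proof}

Fix $\alpha\in(0,\frac14]$, to be chosen in Section~6, and put $\beta:=p+1-\alpha/2$. Let $\mathbb P_p$ denote the polynomials of degree at most $p$.

\begin{mylem}\label{lreg}
Let $B$ be a disc with centre $x_i$ and radius $\rho\in[Ct,1]$. If $w\in V_h$ and $(\na w,\na v)-(w,v)=(g,v)$ for all $v\in V_h$ supported in $B$, then
\[
|\ell_i(w)|\lesssim(t/\rho)^\beta\big(\norm w_{H^1(B)}+\norm g_{C^{p-1}(B)}\big).
\]
\end{mylem}
\begin{proof}
Subtract the mean of $w$, rescale $B$ to the unit disc, and normalize. We then have a discrete solution of $-\Delta w-\mu w=g$ with $0\le\mu\le1$ and $\norm w+\norm g_{C^{p-1}}\le1$. Let $\mathcal P$ be the set of $\sP\in\mathbb P_p$ with $-\Delta\sP-\mu\sP-g=O(|x|^{p-1})$. It contains an element of norm $O(1)$.

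We claim that, for suitable constants $\ta$, $j_0$, $A$, there are $\sP_j\in\mathcal P$ such that the root mean square of $w-\sP_j$ on the disc of radius $\ta^j$ is at most $A\ta^{j\beta}$. Here $j\ge j_0$, and $\ta^j$ is at least a fixed multiple of the mesh size.

Suppose this holds up to $j$. The successive differences of the polynomials are $O(A\ta^{j(\beta-p)})$, which is summable, so $|\sP_j|\lesssim A$. The rescaled function $(w-\sP_j)(\ta^jx)/(A\ta^{j\beta})$ is a discrete solution with right hand side $O(\ta^{j\alpha/2})$. By the discrete Caccioppoli inequality \cite{NS} and Rellich's theorem, it is as close as we wish, in $L^2$ on the half disc, to a bounded solution of the homogeneous continuous equation, provided $j_0$ and the fixed multiple are large. Adding the Taylor polynomial of that solution, scaled back, to $\sP_j$ gives $\sP_{j+1}\in\mathcal P$ with error $(C\ta^{p+1}+o(1))A\ta^{j\beta}$. Choose $\ta$ with $2C\ta^{p+1}\le\ta^\beta$, then $j_0$, and then $A$ so that the claim holds at $j_0$.

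Since $\ell_i$ vanishes on $\mathbb P_p$, an inverse estimate at the last scale completes the proof.
\end{proof}

Define the real symmetric matrix $G_{ii'}:=\ell_i(T_0\ell_{i'})$. It is bounded on $\ell^2$.

\begin{mylem}\label{lG}
$|G_{ii'}|\lesssim\g(|x_i-x_{i'}|)$, where $\g(s):=(1+s/t)^{-2p-2+\alpha}e^{-r_*s}$.
\end{mylem}
\begin{proof}
We may assume $s:=|x_i-x_{i'}|\ge3Ct$. Let $\rho=\min(1,s/3)$, $w=T_0\ell_{i'}$ and $\phi=r_*|\cdot-x_i|$. Lemma~\ref{lreg} with $g=-\psi^2w$ gives
\[
|G_{ii'}|\lesssim(t/\rho)^\beta\big(\norm w_{H^1(B(x_i,\rho))}+\norm{\psi w}_{0,-\phi}\big).
\]
By duality, the bracket is $F(w)=\ell_{i'}(z)$ with $z=T_0F$. Here $F$ is the sum of a bounded functional on $H^1(B(x_i,\rho))$ and of $(\psi g_1,\cdot)$, where $\norm{g_1}_{0,\phi}\le1$. Lemma~\ref{lapr} gives $\norm z_{1,\phi}\lesssim1$. On $B(x_{i'},\rho)$, the function $z$ satisfies the equation of Lemma~\ref{lreg} with $g=\psi g_1-\psi^2z$. Hence $|\ell_{i'}(z)|\lesssim(t/\rho)^\beta e^{-r_*s}$. Decreasing $r_*$ gives the claim.
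\end{proof}

Let $\ga$ be the diagonal matrix of the parameters. If $\Theta:=\ga(I+G\ga)^{-1}$ is bounded on $\ell^2$, then
\begin{equation}\label{wood}
T_h=T_0-T_0\ell^T\Theta\ell T_0,
\end{equation}
and Lemma~\ref{lapr} applies. Finally, put $H:=I-\psi T\psi$ and $H_h:=I-\psi T_h\psi$. Then
\begin{equation}\label{eH}
\cB^{1/2}H\cB^{1/2}=P,\qquad\cB^{1/2}H_h\cB^{1/2}=P+\nu\cE\nu,
\end{equation}
where $\nu:=\psi\cB^{-1/2}$ and $\cE:=\cB(T-T_h)\cB$. The symbol of $\nu$ equals $1$ where that of $P$ vanishes.

\section{Dispersion analysis}
Our aim is to control $\nu\cE\nu$. We use real $\Lambda$-periodic operators $A$ that are the sum of a multiplication operator $a_0$ and an integral operator with kernel $K$. Put $\check a(x,y):=K(x+\frac y2,x-\frac y2)$ and
\[
\norm A_{(r)}:=\norm{a_0}_\infty+\int e^{r|y|}\sup_x|\check a(x,y)|\,dy .
\]
Let $\norm A_{(\sharp)}$ be the same norm with weight $(1+|y|)^4$. Both norms are submultiplicative and dominate the operator norm on $L^2$.

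A bilinear form $\mathcal N$ is said to be $O(\varepsilon)$ if $\norm{\nu\mathcal N\nu}_{(r_*)}\lesssim\varepsilon$. The kernel of $\nu\mathcal N\nu$ is $\mathcal N(u,z)$, where $u$ and $z$ are translates of the kernel of $\nu$. All derivatives of these functions decay exponentially. So estimates that are exponentially localized may be read per unit area.

\subsection{The structure of the error}
A functional $\lambda$ is \emph{localized at $x$} if $\lambda(u)=\int\na^{p+1}u\cdot d\mu$ for a measure with $|\mu|(K)\lesssim t^{p+1}\g(\dist(x,K))$ for all triangles $K$. Since $\g$ is stable under discrete convolution, $G$ maps families localized at the points $x_i$ to families of the same kind.

Let $\pi_h$ be the $L^2$-projection onto $V_h$. It decays exponentially on the scale $t$ \cite{De}. Put $\eta_u:=u-\pi_hu=(I-\pi_h)(u-I_hu)$. By Taylor's formula, $\eta_u(x)$ and $t\na\eta_u(x)$ are localized at $x$, and $\ell_i(\pi_hu)$ is localized at $x_i$.

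Using the piecewise linear hat functions, write $\eta_u$ as a sum of pieces $\eta_a$, one for each vertex $a$, by applying $I-\pi_h$ to the localized parts of $u-I_hu$. Each $\eta_a$ decays exponentially and is orthogonal to $V_h$, hence to $\mathbb P_p$. So $v\mapsto(\na\eta_a,\na v)$ vanishes on $\mathbb P_p$. On any triangle, $v\in V_h$ differs from its polynomial on a triangle at $a$ by the sum of its jumps along a chain of edges. Therefore
\[
(\na\eta_u,\na v)=\sum_iy_i(u)\ell_i(v)\qquad\forall v\in V_h,
\]
with $y_i$ localized at $x_i$. Hence $\lambda_i(u):=\ell_i(\pi_hu)+(Gy(u))_i$ is localized at $x_i$ as well.

\begin{mylem}\label{lstr}
If $\Theta$ is bounded on exponentially weighted $\ell^2$ spaces, then
\[
\cE(u,z)=\cE_0(u,z)+\lambda(u)^T\Theta\lambda(z)+O(t^{4p+2}),
\]
where $\cE_0(u,z):=(\na\eta_u,\na\eta_z)-(\eta_u,\eta_z)-y(u)^TGy(z)$.
\end{mylem}
\begin{proof}
Use \eqref{wood}, and \eqref{erep} with $\ga=0$ and $u_I=\pi_hu$. Then $\rho_u=\ell^Ty(u)+\psi^2\eta_u$ and $\ell(T_0\cB u)=\lambda(u)+\ell(T_0\psi^2\eta_u)$. In weighted norms, orthogonality gives $\psi\eta_u=O(t^{2p+2})$, and Lemma~\ref{lapr} gives $\ell(T_0\psi^2\eta_u)=O(t^{3p+2})$. Since $y(u)$ and $\lambda(u)$ are $O(t^p)$ in $\ell^2$, every term containing $\psi\eta_u$ or $\psi\eta_z$ is $O(t^{4p+2})$.
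\end{proof}

Let $\cQ$ be the finite dimensional space of real symmetric forms
\[
Q(u,z)(x)=\sum c_{mm'}\,t^{|m|+|m'|}\partial^mu(x)\,\partial^{m'}z(x),
\]
where $|m|,|m'|\ge p+1$ and $|m|+|m'|\le4p+1$. It is normed by the coefficients. For a $\cQ$-valued function or measure $X$, put $\Op(X)(u,z):=t^{-2}\int X(u,z)$.

Let $\lambda$ and $\lambda'$ be localized at $x$. Expand $\na^{p+1}u\otimes\na^{p+1}z$ at $(x,x)$ up to total degree $2p-1$. The sums $\sum_K\g\cdot(\dist(x,K)/t)^j$ are $O(1)$ for $j\le2p-1$ and $O(t^{-\alpha})$ for $j=2p$. Thus the symmetric part of $\lambda(u)\lambda'(z)$ is an element $\langle\lambda\lambda'\rangle\in\cQ$ of norm $O(1)$, evaluated at $x$, plus a localized remainder of size $t^{4p+2-\alpha}$.

The form $\cE_0$ is a sum over the triangles of bounded averages of such products, and there are $O(t^{-2})$ triangles per unit area. Consequently
\begin{equation}\label{eE0}
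\cE_0(u,z)=\sum_KQ_K(u,z)(x_K)+O(t^{4p-\alpha}),\qquad x_K\in K,\quad|Q_K|\lesssim1 .
\end{equation}

\subsection{Resonant sites}
A \emph{site} $S$ is the set of indices on the edges that meet a disc $B(x_S,R't)$, where $R'$ is a large constant. Let $G_S$ be the corresponding block of $G$.

\begin{mylem}\label{lsite}
There are $R'$ and $c>0$ with the following property. For every site $S$ and every linear functional $Y$ of norm one on $\cQ$, there is $w\in\cQ$ with $|w|\lesssim1$ and $|Y(w)|\ge c$. For real $\kappa$ with $|\kappa|\ge1/c$ there are uniformly bounded real parameters on $S$, continuous in $\kappa$, for which $\Theta_S:=\ga(I+G_S\ga)^{-1}$ satisfies
\[
|\Theta_S|\lesssim|\kappa|,\qquad\langle\lambda^T\Theta_S\lambda\rangle=\kappa w+O(1).
\]
\end{mylem}
\begin{proof}
We measure lengths in units of $t$ and put $x_S=0$. Regard $\lambda_i$ as a functional on the space $\mathcal J$ of polynomials having only terms of degrees $p+1,\dots,3p$. Let $S_0$ be the set of indices on edges meeting the disc $B_R$ of radius $R$.

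\textbf{Step 1. For large $R$, $\max_{i\in S_0}|\lambda_i(u)|\gtrsim|u|$ on $\mathcal J$.} Let $u_j$ be the homogeneous parts of $u$, and $N:=\sum_j|u_j|R^{j-p-1}$. Then $|\eta_u|\lesssim N$ on $B_R$, and $|y_i(u)|\lesssim N(1+|x_i|/R)^{2p-1}$.

Let $w_1:=T_0\sum_{|x_i|\le2R}y_i(u)\ell_i$. Then $\norm{\na w_1}\lesssim RN$. By Lemma~\ref{lG}, the remaining $y_i(u)$ contribute $O(N/R)$ to $(Gy(u))_i$ for $i\in S_0$. So the jumps of $v:=\pi_hu+w_1$ on $S_0$ are $\lambda_i(u)+O(N/R)$.

Adding up jumps along segments from the origin shows that $v$ is within $CR^{p+1}\max_{S_0}|\ell_i(v)|$ of $\mathbb P_p$ on $B_R$. In root mean square over $B_R$, Poincar\'e's inequality now gives
\[
R^{p+1}N\lesssim\dist(u,\mathbb P_p)\lesssim N+RN+R^{p+1}\big(\max_{S_0}|\lambda_i(u)|+N/R\big).
\]
This proves the claim. We fix such an $R$ and take $R'=R+C$ with $C$ large.

\textbf{Step 2. Connectedness.} Join $i$ and $i'$ if $G_{ii'}\ne0$. We show that any two indices of $S_0$ are connected within $S$. We use only that $y^TG_Sy$ is equivalent to the squared norm of the functional $\sum y_i\ell_i$ on the piecewise polynomials of the patch. This implies that every linear relation among the $\ell_i$ remains a relation when restricted to a connected component. Dually, consider the jumps of a continuous piecewise polynomial on the star of a vertex. Their restriction to one component is again the set of jumps of such a function.

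For a fixed edge $e$ and order $j$, any $p-j+2$ of the $p+1$ functionals satisfy a minimal relation. So they all lie in one component, which we call that of $(e,j)$.

Let $p\ge2$, and let $e,e'$ be two edges of a triangle. Let $y,y'$ be the signed distances to their lines. Then $y'=a_1s+a_2y$, where $s$ is the coordinate along $e$ and $a_1\ne0$. Also $a_2\neq0$ unless the angle is right. For $1\le j<p$, take the function that equals $y^jy'$ on the triangle and zero on the rest of the star. Restrict its jumps to the component of $(e,j)$. The resulting jump polynomial on $e$ is $a_1sy^j$ or $y^jy'$. It equals the jump polynomial on $e'$, so it is divisible by $y'$, and hence it is $y^jy'$. Thus $(e',1)$ lies in the component of $(e,j)$, and so does $(e,j+1)$ if the angle is not right. Every edge has an angle that is not right, so the claim follows.

Let $p=1$. The jumps at a vertex are the solutions of $\sum_ec_en_e=0$. Any three pairwise nonparallel edges support a minimal solution, so they are connected. Hence all edges at a vertex are connected, unless the vertex is the crossing of two straight lines. Two such vertices are never adjacent, and a path can avoid one by following the boundary of its star. The claim follows again.

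\textbf{Step 3. Spanning.} View $Y$ as the nonzero symmetric bilinear form $Y(\langle\lambda\lambda'\rangle)$ on $\mathcal J^*$. For $i\in S$ and small parameters $\ga'$ supported in $S\setminus\{i\}$, put $\tilde\lambda_i:=((I+G_S\ga')^{-1}\lambda)_i$.

Suppose that $Y(\tilde\lambda_i,\tilde\lambda_i)$ vanishes for all these choices. Then $Y(\lambda_i,\lambda_i)=0$. Let $i=i_0,\dots,i_n=i'$ be a shortest path, and let $\ga'$ be supported on $i_1,\dots,i_n$. The coefficient of $\ga'_{i_1}\cdots\ga'_{i_n}$ in $Y(\tilde\lambda_i,\tilde\lambda_i)$ is
\[
2(-1)^nG_{i_0i_1}\cdots G_{i_{n-1}i_n}Y(\lambda_i,\lambda_{i'}).
\]
So $Y(\lambda_i,\lambda_{i'})=0$ for all $i,i'\in S_0$. Step~1 gives $Y=0$, a contradiction.

The geometry of the patch, $G_S$, $\lambda$ and $Y$ range over a relatively compact set, and the properties just used pass to its closure. So $w:=\langle\tilde\lambda_i\tilde\lambda_i\rangle$ can be chosen with $|Y(w)|\ge c$, uniformly.

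Finally, $\tilde G_{ii}:=((I+G_S\ga')^{-1}G_S)_{ii}\simeq1$. Add to $\ga'$ the parameter $\ga_i:=\kappa/(1-\kappa\tilde G_{ii})$, which is bounded for large $|\kappa|$. By the Sherman--Morrison formula, this adds $\kappa\,vv^T$ to $\Theta_S$, where $v=(I+\ga'G_S)^{-1}e_i$. Since $v^T\lambda=\tilde\lambda_i$, the lemma is proved.
\end{proof}

\subsection{Choice of the penalty parameters}
Fix a real, even Schwartz function $\varphi$ whose Fourier transform equals $1$ for $|q|\le\frac12$ and $0$ for $|q|\ge1$. Put $\varphi_L:=L^{-2}\varphi(\cdot/L)$. Let $\cX$ be the set of $\Lambda$-periodic $\cQ$-valued functions with $|X|\le1$ and frequencies $|q|\le t^{-1/2}$. It is a compact convex set of finite dimension.

\begin{mypro}\label{pmesh}
For small $t$ there are bounded real periodic parameters $\ga(X)$, functions $e(X)\in\frac12\cX$ and real symmetric operators $E^\flat(X)$, all continuous in $X\in\cX$, such that
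\[
\nu\cE\nu=\nu\Op(X+e(X))\nu+E^\flat(X),\qquad\norm{E^\flat(X)}_{(r_*)}\lesssim t^{4p-\alpha}.
\]
The parameters are supported on disjoint sites. The matrix $\Theta$ is bounded, also if any set of sites is switched off.
\end{mypro}
\begin{proof}
Tile the period by squares $\square$ of side $\simeq Mt$. Until the large number $M$ is fixed, constants do not depend on it. In each square place $2n$ sites, where $n=\dim\cQ$, with all mutual distances $\gtrsim Mt$. Apply Lemma~\ref{lsite} to the sites in turn, with $Y$ annihilating the forms already chosen for the current basis. This gives two bases of $\cQ$, whose matrices $B_1$, $B_2$ and their inverses are $O(1)$.

There is $v\in[1,2]^n$ such that all entries of $B_2^{-1}B_1v$ have modulus $\gtrsim1$. Let $Q_\square:=t^2|\square|^{-1}\sum_{x_K\in\square}Q_K=O(1)$. For the two groups of sites take the vectors of values $\kappa$ to be $|\square|/t^2$ times
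\[
C_0v+B_1^{-1}(X(x_\square)-Q_\square)\qquad\text{and}\qquad-C_0B_2^{-1}B_1v,
\]
where $x_\square$ is the centre and $C_0$ is a large constant. Then all $|\kappa|\simeq M^2$, and
\[
t^2|\square|^{-1}\sum\kappa w+Q_\square=X(x_\square).
\]

Let $\Theta_d:=\bigoplus\Theta_S$, and let $G_o$ be the part of $G$ between different sites. Then $\Theta=\Theta_d(I+G_o\Theta_d)^{-1}$. By Lemma~\ref{lG} the Neumann series converges, with ratio $O(M^{-2p+\alpha})$, for any family of sites. It gives
\[
|(\Theta-\Theta_d)_{ii'}|\lesssim M^4(M+s/t)^{-2p-2+\alpha}e^{-r_*s},\qquad s=|x_i-x_{i'}| .
\]
Expand each term $(\Theta-\Theta_d)_{ii'}\lambda_i(u)\lambda_{i'}(z)$ at the centre of the site of $i$, as we did for \eqref{eE0}. Summing over $i'$, the coefficients of degree at most $2p-1$ are $O(M^{1+\alpha})$ per site.

With Lemma~\ref{lstr} and \eqref{eE0}, we obtain $\cE=\Op(\mu)+O(t^{4p-\alpha})$, where the constant in the remainder may depend on $M$. Here $\mu$ is a sum of $\cQ$-valued point masses with
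\[
|\mu|(\square)\lesssim|\square|,\qquad\mu(\square)/|\square|=X(x_\square)+O(M^{\alpha-1}).
\]
Put $e(X):=\varphi_{\sqrt t}*(\mu-X)$. By Bernstein's inequality, $|e(X)|\lesssim M^{\alpha-1}+M\sqrt t$. This is at most $\frac12$ if we fix $M$ large and then take $t$ small. The measure $\mu-X-e(X)$ has only frequencies $|q|\ge\frac12t^{-1/2}$. Repeated integration by parts shows that its contribution is $O(t^m)$ for every $m$.
\end{proof}

\section{Cancellation of the remaining error}
This section does not involve the mesh. The Weyl symbol of an operator $A$ is
\[
a(x,\eta):=a_0(x)+\int\check a(x,y)e^{-\i y\cdot\eta}dy .
\]
If $A$ is real and symmetric, then $\check a$ is real and even in $y$. Let $q$ be the frequency dual to $x$; a function of $q$ acts as a Fourier multiplier in $x$. For complex $\eta$ we write $\eta^2:=\eta\cdot\eta$. Put
\[
s:=\eta^2+\rho_q^2,\qquad\rho_q^2:=|q|^2/4-1,\qquad\cL W:=PW+W^*P .
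\]
We write $\norm W^+:=\norm W+\norm{PW}$ for each of our norms.

The symbols of $PA$ and $AP$ are $(s\pm\eta\cdot q)a$. So an operator with symbol $sg+(\eta\cdot q)g'$ has the form $PW_1+W_2P$, where $W_1,W_2$ have symbols $(g\pm g')/2$. If it is real and symmetric, it equals $\cL W$, where $W$ is the real part of $(W_1+W_2^*)/2$. Also, for a real even multiplier $\chi$ that equals $1$ where $P$ vanishes,
\begin{equation}\label{sand}
A-\chi A\chi=\cL\Big(\frac{1-\chi}PA\frac{1+\chi}2\Big)\qquad(A=A^*).
\end{equation}

Let $\omega(\ta):=(\cos\ta,\sin\ta)$. The local phase error of $A$ at scale $L$ is
\[
\Phi_LA(x,\ta):=(\varphi_L*_xa)(x,\omega(\ta)).
\]
It is holomorphic and $O(\norm A_{(r)})$ for $|\im\ta|\le r/2$. Below, a constant $C$ in an exponent is absolute.

\begin{mylem}\label{ldiv}
Let $0<r\le\frac14$ and $L\ge1/r$, and let $A$ be real and symmetric. There are a real function $Z$ with frequencies $|q|\le3$ and a real operator $W$, both linear in $A$, such that
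\begin{gather*}
\norm Z_\infty+\norm W^+_{(r/16)}\lesssim L^C\norm A_{(r)},\\
\norm{A+Z+\cL W}_{(r/16)}\lesssim r^{-C}\Big(\sup_{x,\,|\im\ta|\le r/2}|\Phi_LA|+L^{-2}\norm A_{(r)}\Big).
\end{gather*}
\end{mylem}
\begin{proof}
By \eqref{sand} with $\chi=e^{-P}$, we may replace $A+Z$ by $\chi(A+Z)\chi$. This multiplies the symbol by $e^{-2s}$. A symbol that is bounded in $x$, holomorphic for $|\im\eta|\le r/8$ and has Gaussian decay in $\eta$ defines an operator whose $\norm\cdot^+_{(r/16)}$-norm is $O(r^{-2})$ times its bound. So polynomial growth in $\eta$ is harmless. Split $a=a^{\rm lo}+a^{\rm hi}$, where $a^{\rm lo}=\varphi_L*_xa$.

\emph{High frequencies.} Here $|q|\ge1/(2L)$. Use coordinates whose first axis is along $q$. Let $\zeta(q)$ be a smooth cutoff that equals $1$ for $\rho_q^2\le r^2/16$ and $0$ for $\rho_q^2\ge r^2/4$. Put
\[
\mathfrak s:=\zeta\cos\big(y_2\sqrt{-\rho_q^2}\big),\quad g:=\frac{\cos(y_2\eta_2)-\mathfrak s}{\eta_2^2+\rho_q^2},\quad
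g_1:=\frac{\cos(y\cdot\eta)-\cos(y_2\eta_2)}{\eta_1}.
\]
Then
\[
\cos(y\cdot\eta)=\mathfrak s+sg+(\eta\cdot q)(g_1-\eta_1g)/|q| .
\]
The function $g$ is holomorphic for $|\im\eta|\le r/8$: it is entire where $\zeta=1$, and elsewhere its denominator is $\gtrsim r^2$ in modulus. These functions and their $q$-derivatives of order at most three are bounded by $L^Ce^{r|y|/2}$ times a polynomial in $|y|,|\eta|,|q|$.

With the cutoff to high frequencies and the factor $e^{-2s}$, they are therefore bounded multipliers on $L^\infty$ in $x$. The same is true of $\mathfrak s$ without that factor, as it is supported in $|q|\le3$. Integrate the identity against $\check a^{\rm hi}(x,y)\,dy$, regarding $a_0$ as a mass at $y=0$. With $Z:=-\int\mathfrak s\,\check a^{\rm hi}dy$, we find that $e^{-2s}(a^{\rm hi}+Z)$ is the symbol of some $\cL W$.

\emph{Low frequencies.} Write $\Phi_LA=\sum_m\Phi_m(x)e^{\i m\ta}$, and put
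\[
\tilde a:=\sum_m\Phi_m(x)\big(\eta_1+\i\operatorname{sgn}(m)\eta_2\big)^{|m|}e^{-|m|(\eta^2-1)/2}.
\]
For $\eta=\eta'+\i\eta''$ we have
\[
|\eta_1\pm\i\eta_2|\,|e^{-(\eta^2-1)/2}|\le(|\eta'|+|\eta''|)e^{(1-|\eta'|^2+|\eta''|^2)/2}\le e^{|\eta''|+|\eta''|^2/2}.
\]
Hence $|\tilde a|\lesssim r^{-1}\sup|\Phi_LA|$ for $|\im\eta|\le r/4$.

The difference $a^{\rm lo}-\tilde a$ vanishes where $\eta^2=1$. So it equals $(\eta^2-1)g_0=(s-|q|^2/4)g_0$. Comparing $\eta$ with $\eta/\sqrt{\eta^2}$ when $|\eta^2-1|\le r/100$ shows that $|g_0|\lesssim r^{-2}\norm A_{(r)}$ for $|\im\eta|\le r/8$. The term $sg_0$ is absorbed in $\cL W$. What remains is $e^{-2s}(\tilde a-|q|^2g_0/4)$. Since $|q|\le1/L$ here, Bernstein's inequality gives the stated bound.
\end{proof}

The next result allows the error to depend on the potential that cancels it. The exponent in \eqref{eV} exceeds $\frac12$, which is essential in Section~6.

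\begin{mypro}\label{pideal}
There is an absolute constant $a>0$ such that the following holds for all $\Lambda\ge1$ and all $\de\le\de_*(r_*)$. Let $\mathcal V$ be the set of real $\Lambda$-periodic functions with frequencies $|q|\le3$ and
\begin{equation}\label{eV}
\norm V_\infty\le\de^{1/2+a}.
\end{equation}
Let $\cX$ be a compact convex set of finite dimension. Let $(V,X)\mapsto(E,X')$ be continuous on $\mathcal V\times\cX$, where $X'\in\cX$ and $E$ is real and symmetric with $\norm E_{(r_*)}\le\de$. Then there are $(V,X)$ with $X'=X$, and a real operator $U$, such that
\[
\norm{U^*(P+V+E)U-P}_{(0)}\le\de^{1/3}/\Lambda,\qquad\norm{U-I}^+_{(\sharp)}\le\de^{1/3}.
\]
\end{mypro}
\begin{proof}
We shall choose a large absolute constant $\kappa$, and then a much larger absolute constant $N$. Put
\[
r_l:=256^{-l}\de^{1/N},\qquad\de_l:=r_l^N,\qquad\varrho_l:=r_l/8 .
\]
We use only the finitely many levels $l\ge0$ with $\de_l>\de^{1/3}/\Lambda$. For these levels $\Lambda>r_l^{-2N/3}$. The proof is divided into four steps.

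\textbf{Step 1. The unknowns.} Fix a level and omit the index $l$. Tile the period by blocks of $n\times n$ squares $\square$ of side $R$, where $n\simeq R\simeq r^{-\kappa}$. Give the squares of each block the $n^2$ equally spaced angles $\ta_\square$, and put $q_\square:=2\cosh\varrho\;\omega(\ta_\square)$.

Let $\beta_\square$ be a rescaled copy of a fixed smooth bump supported in $\square$, with $\int\beta_\square^2=|\square|$. For amplitudes $g_\square\in[0,\de_l^{1/2}r^{1/5}]$, let $\Gamma^0$ be the periodic extension of
\[
\sum_\square2g_\square\beta_\square(x)\cos(q_\square\cdot x).
\]
Put $\Gamma:=\zeta(q)\Gamma^0$, where the smooth radial cutoff $\zeta$ equals $1$ at $\rho_q=\sinh\varrho$ and is supported where $\frac34\varrho\le\rho_q\le\frac32\varrho$.

We use the following fact. If a multiplier $m$ has kernel $\check m$, then $m\Gamma^0$ differs from the sum with $m$ frozen at $\pm q_\square$ by at most
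\begin{equation}\label{freeze}
CR^{-1}\max g_\square\int|z||\check m(z)|\,dz .
\end{equation}
In particular $\norm{\Gamma-\Gamma^0}_\infty\lesssim r^{\kappa-C}\max g_\square$, and so $\norm\Gamma_\infty\lesssim\de_l^{1/2}r^{1/5}$.

The unknowns are $X$, the amplitudes at all levels, and real periodic functions $Z_l$ with frequencies $|q|\le3$ and $\norm{Z_l}_\infty\le\de_l^{3/4}$. They form a compact convex set of finite dimension. Put
\[
V_l:=\sum_{m\ge l}(\Gamma_m+Z_m),\qquad V:=V_0 .
\]
Then $V\in\mathcal V$ with $a=1/(6N)$.

Starting from $E_0:=E(V,X)$, we shall construct new amplitudes with potentials $\Gamma_l'$, functions $Z_l'$ and operators $U_l$, all continuous in the unknowns. We set
\begin{equation}\label{eEl}
E_{l+1}:=U_l^*(P+E_l+\Gamma_l'+Z_l'+V_{l+1})U_l-P-V_{l+1},
\end{equation}
and prove by induction that $\norm{E_l}_{(r_l)}\le\de_l$.

\textbf{Step 2. Cancelling the phase error.} Let $L:=r^{-3\kappa}$, and write $\Phi_{L/2}E_l=\sum\Phi_m(x)e^{\i m\ta}$. Only even $m$ occur. By Parseval's identity on $|\im\ta|=r/2$ and the Cauchy--Schwarz inequality, $\sum|\Phi_m|e^{\varrho|m|}\le c:=C\de_lr^{-1/2}$. Hence
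\[
\mathfrak n(x,\ta):=c+\sum\Phi_m(x)e^{\varrho|m|}e^{\i m\ta}\in[0,2c].
\]
Moreover $|\partial_\ta\mathfrak n|+L|\na_x\mathfrak n|\lesssim\de_lr^{-C}$. The kernel
\[
\Pi(\ta):=\frac12\sum_\pm\frac{\sinh\varrho}{\cosh\varrho\pm\cos\ta}=\sum_{m\text{ even}}e^{-\varrho|m|}e^{\i m\ta}
\]
satisfies
\begin{equation}\label{pois}
\frac1{2\pi}\int_0^{2\pi}\Pi(\ta-\ta')\mathfrak n(x,\ta')\,d\ta'=c+\Phi_{L/2}E_l(x,\ta).
\end{equation}
Define the new amplitudes, again written $g_\square$, by
\[
g_\square^2:=2\cosh\varrho\,\sinh\varrho\;\mathfrak n(x_\square,\ta_\square).
\]
They are admissible, since $g_\square^2\lesssim\de_lr^{1/2}$. Let $\Gamma'$ and $\Gamma'^0$ be the corresponding potentials.

Let $W$ have the symbol $-\Gamma'/(2s)$. It is real and symmetric, and
\[
PW+WP=-\Gamma',\qquad\norm W^+_{(\varrho/2)}\lesssim\de_l^{1/2}r^{-C}.
\]
Let $\mathcal G$ be the Green's function of $-\Delta+\sinh^2\varrho$. By \eqref{freeze}, the kernel of $W$ is $-\frac12\Gamma'^0(x)\mathcal G(y)$, up to $O(\de_l^{1/2}r^{\kappa-C})$ in $\norm\cdot_{(\varrho/2)}$. Put $F:=\frac12(W\Gamma'+\Gamma'W)$. Up to $O(\de_lr^{\kappa-C})$ in the same norm, its kernel is
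\[
-\mathcal G(y)\sum_\square g_\square^2\beta_\square^2(x)\cos(q_\square\cdot y/2)\,\big(1+\cos(2q_\square\cdot x)\big).
\]
Integration by parts shows that the terms with $\cos(2q_\square\cdot x)$ contribute $O(\de_lr^{\kappa-C})$ to $\Phi_LF$. For the others we use
\[
(\omega(\ta)\pm q_\square/2)^2+\sinh^2\varrho=2\cosh\varrho\,\big(\cosh\varrho\pm\cos(\ta-\ta_\square)\big).
\]
For $|\im\ta|\le\varrho/4$ this gives
\[
\Phi_LF=-\sum_\square\mathfrak n(x_\square,\ta_\square)\,\Pi(\ta-\ta_\square)\,(\varphi_L*\beta_\square^2)(x)+O(\de_lr^{\kappa-C}).
\]
On each block, $\mathfrak n$ and $\varphi_L$ may be frozen in $x$, because $nR/L\lesssim r^\kappa$. The sum over the block is then a Riemann sum for \eqref{pois} with $n^2$ points. Since $\varphi_L*\varphi_{L/2}=\varphi_L$, we conclude that
\begin{equation}\label{phase}
|\Phi_L(E_l+c+F)|\lesssim\de_lr^{\kappa-C}\qquad(|\im\ta|\le\varrho/4).
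\end{equation}

\textbf{Step 3. Cancelling the scattering.} Put $\Gamma_>:=\sum_{m>l}\Gamma_m$ and
\[
A:=E_l+c+F+W\Gamma_>+\Gamma_>W .
\]
Then $\norm A_{(\varrho/2)}\lesssim\de_lr^{-C}$. The moduli of the frequencies of $W$ and of $\Gamma_>$ differ by $\gtrsim\varrho^2\gg1/L$. So $\Phi_L(W\Gamma_>+\Gamma_>W)=0$, and $\Phi_LA$ obeys \eqref{phase}.

Lemma~\ref{ldiv} with radius $\varrho/2$ gives $Z$ and $W'$ with
\[
\norm{A+Z+\cL W'}_{(r_{l+1})}\lesssim\de_lr^{\kappa-C}.
\]
We fix $\kappa$ so that the right hand side is at most $\de_lr$. Then $Z$ and $W'$ are $O(\de_lr^{-C_1})$, where $C_1$ does not depend on $N$. Set
\[
Z_l':=Z+c,\qquad U_l:=I+W+\tfrac12W^2+W'.
\]
For large $N$, the function $Z_l'$ is admissible.

Now expand \eqref{eEl}. The terms of first order cancel, since $PW+WP=-\Gamma'$. The same identity gives
\[
W\Gamma'+\Gamma'W+WPW+\tfrac12(PW^2+W^2P)=F .
\]
Hence $E_{l+1}=A+Z+\cL W'+O(\de_l^{5/4}r^{-C_2})$ in $\norm\cdot_{(r_{l+1})}$, where $C_2$ does not depend on $N$. For large $N$ this is $O(\de_lr)$. It is therefore at most $\de_{l+1}=256^{-N}\de_l$ when $\de$ is small. This closes the induction.

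\textbf{Step 4. The fixed point.} By Brouwer's theorem, the map that sends the unknowns to their new values, and $X$ to $X'$, has a fixed point. There \eqref{eEl} reads
\[
U_l^*(P+V_l+E_l)U_l=P+V_{l+1}+E_{l+1}.
\]
Take $U:=U_0U_1\cdots$. At the first unused level, $V_l=0$ and $\de_l\le\de^{1/3}/\Lambda$. Finally,
\[
\sum_l\norm{U_l-I}^+_{(\sharp)}\lesssim\sum_l\de_l^{1/2}r_l^{-C_1-C}\ll\de^{1/3}
\]
for large $N$. This completes the proof.
\end{proof}

\section{Stability and error estimates for the CIP-FEM}
We first combine the two propositions on the whole plane.

\begin{mythm}\label{tnf}
For small $t$ there are parameters as in Proposition~\ref{pmesh} and a real operator $U$ such that
\[
\norm{U^*H_hU-H}_{(0)}\lesssim t^p/k,\qquad\norm{U-I}_{(\sharp)}\lesssim t^p .
\]
\end{mythm}
\begin{proof}
Choose $\alpha$ so that $(4p-2\alpha)(\frac12+a)>2p$, and put $\de:=t^{4p-2\alpha}$. Let $V\in\mathcal V$. We represent $V$ by a $\cQ$-valued function $X_V$.

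If $p$ is odd, let $2j=p+1$ and $\mathcal D:=V$. If $p$ is even, let $2j=p$ and
\[
\mathcal D:=-\operatorname{div}\big(((V-\tfrac12\Delta V)I+\na^2V)\na\,\cdot\,\big).
\]
The Weyl symbol of the latter operator is $(1+(1+|q|^2/2)s-(\eta\cdot q)^2)V$. In both cases $\Delta^j\mathcal D\Delta^j=\Op(X_V)$ for some $X_V$ that is linear in $V$. By \eqref{eV}, $|X_V|\lesssim t^{-2p}\norm V_\infty=o(1)$, so $X_V\in\frac12\cX$. By the formula for the symbol, and \eqref{sand} with $\chi=\nu(-\Delta)^j$,
\[
\nu\Op(X_V)\nu=V-\cL W_V,\qquad\norm{W_V}^+_{(r_*)}\lesssim\norm V_\infty .
\]
Define $X':=X_V-e(X)\in\cX$ and
\[
E:=(I+W_V)^*\big(P+\nu\Op(X_V)\nu+E^\flat(X)\big)(I+W_V)-P-V .
\]
Then $\norm E_{(r_*)}\lesssim t^{4p-\alpha}+\norm V_\infty^2$, which is at most $\de$ for small $t$. So Proposition~\ref{pideal} applies and gives an operator $U'$. At the fixed point $X+e(X)=X_V$.

Put $U'':=(I+W_V)U'$. For the parameters $\ga(X)$,
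\[
\norm{U''^*(P+\nu\cE\nu)U''-P}_{(0)}\le\de^{1/3}/\Lambda,\qquad\de^{1/3}\le t^p .
\]
In view of \eqref{eH}, take $U:=\cB^{1/2}U''\cB^{-1/2}$. The bound on $U-I=\cB^{-1/2}\,\cB(U''-I)\,\cB^{-1/2}$ holds because $\cB^{-1/2}$ has an integrable, exponentially decaying kernel.
\end{proof}

We state the main result in the original variables.

\begin{mythm}\label{main}
Let $p\ge1$. There are $t_0>0$ and $C$, depending only on $p$, $c_0$, $\Om$ and $\sigma$, with the following property. For every $k\ge1$ and every mesh $\mathcal M_h$ with $kh\le t_0$, there are real parameters $|\ga_i|\le C$ such that \eqref{cip} is uniquely solvable for all $f\in L^2(\Om)$, and
\[
\norm{\na(u-u_h)}+k\norm{u-u_h}\le
\begin{cases}C\big(h+(kh)^p\big)\norm f&\text{in case {\rm(A)}},\\[2pt]
C\,kh\,\norm f&\text{in case {\rm(B)}}.\end{cases}
\]
\end{mythm}
\begin{proof}
We work in the scaled variables and take the parameters of Theorem~\ref{tnf}. In case (B) we keep only the sites contained in $\{d\ge2\}$. Put $\varepsilon:=t^p$ in case (A), and $\varepsilon:=t$ in case (B). Let
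\[
H_*:=I-\psi T_*\psi,\qquad H_{*h}:=I-\psi T_{*h}\psi,\qquad[A]:=\norm{\varpi^{-1}A\varpi^{-1}} .
\]
Operators act on periodic functions in case (A) and on $L^2(\R^2)$ in case (B). In Steps 1 and 2 we show that Lemma~\ref{lapr} applies to $T_{*h}$, and that
\begin{equation}\label{comp}
[H_*-H]\lesssim1,\qquad[(H_{*h}-H_h)-(H_*-H)]\lesssim\varepsilon .
\end{equation}

\textbf{Step 1. The absorbing layer.} The operator $I-\i T\sigma$ has the bounded inverse $I+\i T_*\sigma$, and $T_h-T=O(t^2)$. So $T_{*h}=(I-\i T_h\sigma)^{-1}T_h$ exists and is bounded. Moreover
\[
H_*-H=-\i\psi T\sigma T_*\psi,\qquad H_{*h}-H_h=-\i\psi T_h\sigma T_{*h}\psi .
\]
By Lemma~\ref{lapr} and transposition, $\psi(T-T_h)$ and $(T_*-T_{*h})\psi$ are $O(t^p)$, with exponential decay away from the diagonal. Since $\sigma\le\varpi^2$, \eqref{comp} follows.

\textbf{Step 2. The impedance condition.} Let $G_*$ be the analogue of $G$ for $b_*$. Let $y$ be supported on the retained sites, and put $w:=T_0\ell^Ty$. Duality gives $\norm w\lesssim t|y|$. The Caccioppoli inequality then gives $\norm w_{H^1(\{d\le3/2\})}\lesssim t|y|$.

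Split test functions by an interpolated cutoff between $d=\frac12$ and $d=1$. This shows that $w|_\Om$ solves the corresponding problem for $b_*$ up to a residual $O(t|y|)$. So $G_*=G+O(t)$ on the retained sites. Since $(I+G\ga)^{-1}=I-G\Theta$ is bounded, so is $(I+G_*\ga)^{-1}$. The analogue of \eqref{wood} shows that $T_{*h}$ is bounded.

Next let $w:=T_{*h}f-(T_hf)|_\Om$. The two forms agree on test functions supported in $\{d\ge3\}$, except for the term $(\psi1_{\R^2\setminus\Om}T_hf,\psi v)$, which is exponentially localized at $\{d=0\}$. Using a cutoff between $d=3$ and $d=4$, and Lemma~\ref{lapr}, we obtain
\[
|(b_*+J)(w,v)|\lesssim\norm f_{0,-r_*d}\norm v_{1,-r_*d}.
\]
Hence $e^{r_*d}(T_{*h}-T_h)e^{r_*d}$ is bounded. The same argument applies to $T_*-T$.

Consider the blocks of our operators between unit squares centred at $x$ and $x'$. For $H_*-H$ and $H_{*h}-H_h$ they are therefore $O(e^{-r_*(d(x)+d(x'))})$, and by Lemma~\ref{lapr} they are also $O(e^{-r_*|x-x'|})$. For the difference of these two operators, Lemma~\ref{lapr} gives $O(t^2e^{-r_*|x-x'|})$. Geometric means of these bounds and Schur's test give \eqref{comp}.

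\textbf{Step 3. Inverting the discrete operator.} We have $\varpi^{\pm1}(U-I)\varpi^{\mp1}=O(t^p)$ and $\varpi^{-2}\le k$. So Theorem~\ref{tnf} and \eqref{comp} give
\[
U^*H_{*h}U=H_*+\varpi R\varpi,\qquad\norm R\lesssim\varepsilon .
\]
Now $H_*^{-1}=I+\psi\cR\psi$, and $\Sigma:=\varpi H_*^{-1}\varpi$ is bounded by Lemma~\ref{lcont}. For small $t$, the operator $H_*+\varpi R\varpi$ is therefore invertible, and
\[
\varpi(H_*+\varpi R\varpi)^{-1}\varpi=(I+\Sigma R)^{-1}\Sigma=\Sigma+O(\varepsilon).
\]
Thus $H_{*h}$ is invertible and $\norm{\varpi(H_{*h}^{-1}-H_*^{-1})\varpi}\lesssim\varepsilon$. In particular
\[
\norm{H_*^{-1}}+\norm{H_{*h}^{-1}}\lesssim k,\qquad\norm{H_{*h}^{-1}-H_*^{-1}}\lesssim k\varepsilon .
\]

\textbf{Step 4. The error.} Problem \eqref{cip} is equivalent to $u_h=T_{*h}(f+\psi^2u_h)$. So it has a unique solution, and
\[
u_h=T_{*h}f+T_{*h}\psi H_{*h}^{-1}\psi T_{*h}f,\qquad u=T_*f+T_*\psi H_*^{-1}\psi T_*f .
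\]
Subtracting, and using Lemma~\ref{lapr} and its transpose, we get $\norm{u-u_h}_1\lesssim(t+k\varepsilon)\norm f$. The norm of the scaled right hand side is $k^{-1}$ times that of the original one. The scaled $H^1$-norm is equivalent to $\norm{\na\cdot}+k\norm\cdot$. This proves the theorem.
\end{proof}

\begin{myrem}
(a) For $p=1$ both bounds are $kh\norm f$, the order of the interpolation error. The jump terms in the norm of \cite{ZBW} satisfy the same bound, by an inverse estimate and $\norm u_2\lesssim k\norm f$.

(b) The parameters depend on $k$, on the mesh and on the position of the edge. Even on a uniform mesh the stencil is not translation invariant, so there is no conflict with \cite{BS}.

(c) Unlike the range $|\ga|\le\frac16$ of \cite{ZBW}, our parameters can make $(\na u,\na v)+J(u,v)$ indefinite. The inf-sup stability given by \eqref{wood} replaces coercivity.
\end{myrem}

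\section{Conclusion}
We have proved the following for the two-dimensional Helmholtz equation.
\begin{enumerate}
\item For every degree and on every quasi-uniform triangulation, bounded real penalty parameters remove the pollution error. The only mesh condition is $kh\le t_0$.
\item The error is $O(h+(kh)^p)$ with an absorbing layer, and $O(kh)$ with the impedance condition on a convex polygon.
\end{enumerate}
This is an existence theorem. The parameters come from Brouwer's theorem, the constant $t_0$ is not explicit, and we do not give a practical algorithm. For the impedance problem we do not prove a higher rate when $p\ge2$. The three-dimensional case remains open. In the plane, each nonzero frequency $q$ couples only one pair of propagating directions, up to reciprocity, so one scalar potential suffices in Lemma~\ref{ldiv}. In three dimensions it couples a whole circle of pairs.

\end{document}
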